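\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[total={170mm,239mm},includehead,includefoot,centering]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wbar}{\overline w}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title[The limit law for directions in hyperbolic lattices]{A short proof of the limit law for directions in hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

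\begin{document}

\begin{abstract}
Marklof and Vinogradov showed that the number of directions of a hyperbolic lattice orbit in a small random disc has a limit law, namely the law of the number of points of a random lattice in a cuspidal cone. We give a short, self-contained proof, valid for all lattices in all dimensions. The cone is approximated from the inside only, and an exact formula for the mean shows that this approximation misses almost nothing.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH^n=\{(x,y):x\in\RR^{n-1},\ y>0\}$ be the upper half-space model of hyperbolic space, $n\geq2$, and let $\Gamma$ be a lattice in its group $G$ of orientation-preserving isometries. Fix $w\in\HH^n$, with orbit $\wbar:=\Gamma w$ and finite stabilizer $\Gamma_w$, and fix $g\in G$. We observe the point set $g\wbar$ from $o=(0,1)$. Write $d(z)$ for the hyperbolic distance from $o$ to $z$, and $\varphi(z)$ for the direction in which $z\neq o$ is seen. The directions form a sphere $\Sph$, which carries the solid angle measure $\omega$ of total mass $\Omega_n$. For $s\in(0,\infty]$, consider the multiset
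\begin{equation}
\cP_{t,s}:=\{\varphi(z): z\in g\wbar,\ \max(t-s,0)<d(z)\leq t\}.
\end{equation}
Thus finite $s$ corresponds to a shell of width $s$, and $s=\infty$ to a ball.

These directions become uniformly distributed as $t\to\infty$ \cite{Nicholls,Boca}. Their pair correlation was found by Boca, Popa and Zaharescu \cite{BPZ} for the modular group, by Kelmer and Kontorovich \cite{KK} for all lattices in dimension two, and by Risager and S\"odergren \cite{RS} in every dimension. Marklof and Vinogradov \cite{MV} determined the limit law of the number of directions in a small random disc. The purpose of this note is to simplify the proof of their theorem.

Given $\sigma>0$ and $v\in\Sph$, let $\cD_{t,s}(\sigma,v)$ be the open disc with center $v$ and measure
\begin{equation}\label{disc}
\omega(\cD_{t,s}(\sigma,v))=\frac{\Omega_n\,\sigma}{\#\cP_{t,s}} ;
\end{equation}
this makes sense for all large $t$. Let $\cN_{t,s}(\sigma,v)$ be the number of elements of $\cP_{t,s}$ in this disc, counted with multiplicity. To describe the limit, denote by $\mu$ the $G$-invariant probability measure on $G/\Gamma$, put
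\begin{equation}\label{constants}
\kappa:=\frac1{\#\Gamma_w\,\vol(\Gamma\backslash\HH^n)},\qquad
\vartheta:=\kappa\,\frac{1-\e^{-(n-1)s}}{n-1},
\end{equation}
and define the cuspidal cone
\begin{equation}\label{cone}
\cZ_0(s,\sigma):=\{(x,y)\in\HH^n: |x|<R,\ 1\leq y<\e^s\},
\end{equation}
where $R=R(s,\sigma)$ is the radius of a ball of volume $\sigma/\vartheta$ in $\RR^{n-1}$.

\begin{thm}[{\cite[Theorem 1]{MV}}]\label{main}
Let $r\in\ZZ_{\geq0}$, $s\in(0,\infty]$, $\sigma\in(0,\infty)$, and set
\begin{equation}
E_s(r,\sigma):=\mu(\{h\in G/\Gamma:\#(h\wbar\cap\cZ_0(s,\sigma))=r\}).
\end{equation}
For every $g\in G$ and every absolutely continuous Borel probability measure $\lambda$ on $\Sph$,
\begin{equation}\label{limit}
\lim_{t\to\infty}\lambda(\{v\in\Sph:\cN_{t,s}(\sigma,v)=r\})=E_s(r,\sigma).
\end{equation}
In particular the limit depends on neither $g$ nor $\lambda$. It is a continuous function of $(s,\sigma)\in(0,\infty]\times(0,\infty)$. As $\sigma\to0$, it tends to $1$ if $r=0$ and to $0$ if $r\geq1$.
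\end{thm}

The proof in \cite{MV} adapts the method of Marklof and Str\"ombergsson \cite{MS} for Euclidean lattices, and Lutsko's extension to geometrically finite groups \cite{Lutsko} follows the same plan. Equidistribution of horospheres is first extended to test functions depending on time and position, then transferred to spheres by a computation with Clifford matrices, and then extended to varying families of sets. The counting function is bounded above and below using two cones. The case $s=\infty$ requires a further truncation estimate in the cusp.

Our proof replaces these steps by one observation. Take a continuous function $f$, with $0\leq f\leq1$ and compact support inside $\cZ_0(s,\sigma)$, and sum it over the suitably moved lattice. The sum is eventually a lower bound for $\cN_{t,s}(\sigma,v)$. For uniformly distributed $v$, the mean of $\cN_{t,s}(\sigma,v)$ is exactly $\sigma$, and the mean of the lower bound can be made almost $\sigma$. \emph{The two are therefore close in $L^1$.} This has three consequences.
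\begin{itemize}
\item No outer approximation of the cone is needed, and no analysis of boundaries in $G/\Gamma$.
\item The cusp needs no estimate, so balls and shells are treated by the same argument.
\item Equidistribution is needed only for a fixed, bounded, uniformly continuous test function. This comes directly from mixing, without passing through equidistribution of horospheres.
\end{itemize}

The principle that a one-sided bound and equality of means force convergence is that of Scheff\'e's lemma \cite{Scheffe}; a similar idea underlies Kallenberg's convergence criterion for point processes \cite[Chapter 16]{Kallenberg}. The renormalization of the cone, the two formulas for the mean and the continuity argument are taken from \cite{MV}, where first moments also serve to bound error terms. The mixing, equidistribution and counting results we use are classical. We prove them nevertheless, so that only Haar measure and the basic structure of $G$ and $\HH^n$ are assumed. The further results of \cite{MV} on general test sets, cuspidal observers and higher moments are not discussed here.

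Section \ref{sec:geometry} fixes notation and computes the mean of a sum over a random lattice. Section \ref{sec:spheres} contains the equidistribution of spheres and the lattice point count. Theorem \ref{main} is proved in Section \ref{sec:statistics}.

\section{Hyperbolic geometry}\label{sec:geometry}

The volume element of $\HH^n$ is $y^{-n}dx\,dy$. The ball $B_t$ of radius $t$ about $o$ has volume
\begin{equation}\label{ball}
\vol B_t=\Omega_n\int_0^t\sinh^{n-1}\tau\,d\tau\sim\frac{\Omega_n\,\e^{(n-1)t}}{2^{n-1}(n-1)}\qquad(t\to\infty).
\end{equation}
Let $v_0\in\Sph$ be the downward direction, and let $\alpha(z)$ be the angle between $\varphi(z)$ and $v_0$. If $z=(x,y)$ has Euclidean norm $|z|<1$, then $\alpha(z)<\pi/2$ and
\begin{equation}\label{trig}
\cosh d(z)=\frac{1+|z|^2}{2y},\qquad \tan\alpha(z)=\frac{2|x|}{1-|z|^2}.
\end{equation}
The first identity is the usual distance formula. The second is clear for $x=0$. For $x\neq0$, the geodesic from $o$ to $z$ lies on the semicircle centered at $(cx/|x|,0)$ with $c=(|z|^2-1)/(2|x|)$, and so leaves $o$ with slope $c$.

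Let $K\cong\mathrm{SO}(n)$ be the stabilizer of $o$, with Haar probability measure $dk$. The map $k\mapsto k^{-1}v_0$ sends $dk$ to $\omega/\Omega_n$. Define elements of $G$ by
\begin{equation}
\Phi^t z:=\e^tz,\qquad u_+(x)z:=z+(x,0),\qquad u_-(x):=\iota\, u_+(x)\,\iota,
\end{equation}
where $\iota$ is the inversion $z\mapsto z/|z|^2$. Then
\begin{equation}\label{conj}
\Phi^tu_\pm(x)\Phi^{-t}=u_\pm(\e^{\pm t}x).
\end{equation}
We use three standard facts about $G$: it is unimodular, it is generated by the elements $u_\pm(x)$, and $(x,\tau,k)\mapsto u_-(x)\Phi^\tau k$ is a diffeomorphism $\RR^{n-1}\times\RR\times K\to G$ (Iwasawa decomposition).

We call $F:G/\Gamma\to\RR$ \emph{uniformly continuous} if $\sup_h|F(ph)-F(h)|\to0$ as $p\to1$ in $G$. For a Borel function $f\geq0$ on $\HH^n$, put
\begin{equation}
\widehat f(h):=\sum_{z\in h\wbar}f(z)\qquad(h\in G/\Gamma).
\end{equation}

\begin{lem}\label{mean}
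We have $\int_{G/\Gamma}\widehat f\,d\mu=\kappa\int_{\HH^n}f\,d\!\vol$. If $f$ is continuous with compact support, then $\widehat f$ is bounded and uniformly continuous.
\end{lem}

\begin{proof}
Normalize Haar measure $dh$ on $G$ so that $h\mapsto hw$ sends it to $\vol$. Then $G/\Gamma$ has total mass $\vol(\Gamma\backslash\HH^n)$, and unfolding gives
\[
\#\Gamma_w\int_{G/\Gamma}\widehat f(h)\,dh=\int_{G/\Gamma}\sum_{\gamma\in\Gamma}f(h\gamma w)\,dh=\int_Gf(hw)\,dh=\int_{\HH^n}f\,d\!\vol .
\]
This is the first claim. Distinct points of $h\wbar$ are at distance at least $\min_{\gamma\notin\Gamma_w}d(w,\gamma w)>0$. The number of them in a given compact set is therefore bounded independently of $h$. The second claim follows, because as $p\to1$ the functions $z\mapsto f(pz)-f(z)$ tend to zero uniformly and are supported in a fixed compact set.
\end{proof}

\section{Equidistribution of spheres}\label{sec:spheres}

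The only dynamical input to Theorem \ref{main} is the following statement.

\begin{thm}\label{spheres}
If $F:G/\Gamma\to\RR$ is bounded and uniformly continuous, and $\nu$ is an absolutely continuous probability measure on $K$, then
\begin{equation}
\lim_{t\to\infty}\int_KF(\Phi^tkg)\,d\nu(k)=\int_{G/\Gamma}F\,d\mu .
\end{equation}
\end{thm}

We deduce it from mixing by the thickening argument of Margulis \cite{Margulis} and Eskin and McMullen \cite{EM}. Mixing is a theorem of Moore \cite{Moore}; see also \cite{HM}. The proof below, by weak limits of operators, is a known one, in the spirit of Ellis and Nerurkar \cite{EN}, Babillot \cite{Babillot} and Coud\`ene \cite{Coudene}.

\begin{lem}\label{mixing}
For $F\in L^\infty(\mu)$ and $\rho\in L^1(\mu)$, we have $\int F(\Phi^th)\rho(h)\,d\mu(h)\to\int F\,d\mu\int\rho\,d\mu$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let $\pi(p)\rho(h):=\rho(p^{-1}h)$ be the strongly continuous unitary representation of $G$ on $L^2(\mu)$. Since $L^2$ is dense in $L^1$, it suffices to show that $\pi(\Phi^t)$ converges weakly to the orthogonal projection onto the constants. By weak compactness, we need only identify the weak limit $T$ of $\pi(\Phi^t)$ along a sequence $t\to\infty$ for which it exists.

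By \eqref{conj}, we have $u_+(x)\Phi^t=\Phi^tu_+(\e^{-t}x)$ and $\Phi^tu_-(x)=u_-(\e^{-t}x)\Phi^t$. Passing to the limit gives
\[
\pi(u_+(x))\,T=T,\qquad T\,\pi(u_-(x))=T .
\]
Now $T$ commutes with every $\pi(\Phi^{-t})$, hence with their weak limit $T^*$. So $\|T\rho\|=\|T^*\rho\|$ for all $\rho$, and $T$ and $T^*$ have the same kernel. Thus $T(\pi(u_-(x))-1)=0$ implies $T^*(\pi(u_-(x))-1)=0$, and taking adjoints yields $\pi(u_-(-x))T=T$. Each $T\rho$ is therefore fixed by all $u_\pm(x)$, hence by $G$, and so is constant. The constant is $\langle T\rho,1\rangle=\int\rho\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spheres}]
Given $\eps>0$, choose $\delta>0$ so that $\sup_h|F(ph)-F(h)|\leq\eps$ for all $p$ in
\[
U:=\{u_-(x)\Phi^\tau:|x|<\delta,\ |\tau|<\delta\}.
\]
For $t\geq0$ we have $\Phi^tU\Phi^{-t}\subset U$ by \eqref{conj}, and therefore
\begin{equation}\label{thick}
|F(\Phi^tpkg)-F(\Phi^tkg)|\leq\eps\qquad(p\in U,\ k\in K).
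\end{equation}
Let $\eta$ be the probability measure on $U$ proportional to $dx\,d\tau$. By the Iwasawa decomposition, the image of $\eta\times\nu$ under $(p,k)\mapsto pkg\Gamma$ is absolutely continuous with respect to $\mu$. Lemma \ref{mixing}, applied to its density, gives $\iint F(\Phi^tpkg)\,d\eta(p)\,d\nu(k)\to\int F\,d\mu$. Combine this with \eqref{thick} and let $\eps\to0$.
\end{proof}

The lattice point count follows by the averaging argument of \cite{DRS,EM}.

\begin{cor}\label{count}
For $s\in(0,\infty]$, we have $\#\cP_{t,s}\sim2^{1-n}\,\Omega_n\,\vartheta\,\e^{(n-1)t}$ as $t\to\infty$.
\end{cor}

\begin{proof}
Let $f(z)=b(d(z))\geq0$ be continuous, supported in $B_\eps$ and of integral one. Put $H(z):=\sum_{z'\in g\wbar}b(d(z,z'))$, a sum of one such bump about each point of $g\wbar$. Then
\begin{equation}\label{bumps}
\int_{B_{t-\eps}}H\,d\!\vol\leq\#(g\wbar\cap B_t)\leq\int_{B_{t+\eps}}H\,d\!\vol .
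\end{equation}
Since $H(k^{-1}\Phi^{-\tau}o)=\widehat f(\Phi^\tau kg)$, the average of $H$ over the sphere of radius $\tau$ about $o$ is $\int_K\widehat f(\Phi^\tau kg)\,dk$. This tends to $\kappa$ as $\tau\to\infty$, by Theorem \ref{spheres} and Lemma \ref{mean}. Hence $\int_{B_t}H\,d\!\vol\sim\kappa\vol B_t$. As $\eps$ is arbitrary, \eqref{bumps} and \eqref{ball} give $\#(g\wbar\cap B_t)\sim\kappa\vol B_t$. Now subtract the count for $B_{t-s}$ (or the possible point $o$, if $s=\infty$) and use \eqref{ball} and \eqref{constants}.
\end{proof}

\section{Statistics of directions}\label{sec:statistics}

Fix $s$ and $\sigma$, and write $\cZ:=\cZ_0(s,\sigma)$. The region observed through the disc centered at $v_0$ is
\begin{equation}
\cC_t:=\{z\in\HH^n:\max(t-s,0)<d(z)\leq t,\ \alpha(z)<\theta_t\},
\end{equation}
where $\theta_t$ is the angular radius of the disc \eqref{disc}. We compare the two counting functions
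\begin{align}
N_t(k)&:=\cN_{t,s}(\sigma,k^{-1}v_0)=\#(\Phi^tkg\wbar\cap\Phi^t\cC_t) &&(k\in K),\label{Nt}\\
N(h)&:=\#(h\wbar\cap\cZ) &&(h\in G/\Gamma).
\end{align}
They have the same mean. Indeed, each element of $\cP_{t,s}$ lies in a uniformly distributed disc with probability $\sigma/\#\cP_{t,s}$, while $\kappa\vol\cZ=\kappa\,(\sigma/\vartheta)\int_1^{\e^s}y^{-n}dy=\sigma$. By Lemma \ref{mean} we therefore have, for all large $t$,
\begin{equation}\label{means}
\int_KN_t\,dk=\sigma=\int_{G/\Gamma}N\,d\mu .
\end{equation}

\begin{lem}\label{inside}
Every compact subset of the interior of $\cZ$ is contained in $\Phi^t\cC_t$ for all sufficiently large $t$.
\end{lem}

\begin{proof}
By \eqref{disc} and Corollary \ref{count}, the disc has measure asymptotic to $(2\e^{-t})^{n-1}\sigma/\vartheta$. This is the volume of a ball of radius $2R\e^{-t}$ in $\RR^{n-1}$, so $\e^t\theta_t\to2R$. By \eqref{trig}, uniformly for $z=(x,y)$ in a compact subset of $\HH^n$,
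\begin{equation}\label{asymp}
t-d(\Phi^{-t}z)\to\log y,\qquad \e^t\alpha(\Phi^{-t}z)\to2|x| .
\end{equation}
On a compact subset of the interior of $\cZ$, the values of $\log y$ lie in a compact subset of $(0,s)$ and those of $|x|$ in a compact subset of $[0,R)$. Hence $\Phi^{-t}z\in\cC_t$ for all $z$ in that set once $t$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps>0$. The interior of $\cZ$ has volume $\sigma/\kappa$, so there is a continuous function $f$ with compact support in it such that $0\leq f\leq1$ and $\kappa\int f\,d\!\vol>\sigma-\eps$. Put $Y_t(k):=\widehat f(\Phi^tkg)$. Clearly $\widehat f\leq N$. By \eqref{Nt} and Lemma \ref{inside}, also $Y_t\leq N_t$ on all of $K$ when $t$ is large. So \eqref{means}, Theorem \ref{spheres} and Lemma \ref{mean} give
\begin{equation}\label{key}
\lim_{t\to\infty}\int_K|N_t-Y_t|\,dk=\sigma-\int_{G/\Gamma}\widehat f\,d\mu=\int_{G/\Gamma}|N-\widehat f|\,d\mu<\eps .
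\end{equation}

Let $\lambda'$ be the density of $\lambda$ with respect to $\omega/\Omega_n$, and define a probability measure on $K$ by $d\nu=\rho\,dk$ with $\rho(k):=\lambda'(k^{-1}v_0)$. The function $\psi(a):=\max(0,1-|a-r|)$ is $1$-Lipschitz, takes values in $[0,1]$, and agrees on the integers with the indicator function of $\{r\}$. Thus \eqref{limit} is the assertion that $\int\psi(N_t)\,d\nu\to\int\psi(N)\,d\mu$. For any $L>0$ we have
\begin{align*}
\limsup_{t\to\infty}\int_K|\psi(N_t)-\psi(Y_t)|\,d\nu&\leq L\eps+\nu(\{\rho>L\}),\\
\lim_{t\to\infty}\int_K\psi(Y_t)\,d\nu&=\int_{G/\Gamma}\psi(\widehat f)\,d\mu,\\
\int_{G/\Gamma}|\psi(\widehat f)-\psi(N)|\,d\mu&\leq\eps .
\end{align*}
The first and third lines follow from \eqref{key}. The second is Theorem \ref{spheres} for the bounded, uniformly continuous function $\psi\circ\widehat f$. Together they give
\begin{equation}
\limsup_{t\to\infty}\bigg|\int_K\psi(N_t)\,d\nu-\int_{G/\Gamma}\psi(N)\,d\mu\bigg|\leq(L+1)\eps+\nu(\{\rho>L\}).
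\end{equation}
Letting $\eps\to0$ and then $L\to\infty$ proves \eqref{limit}.

It remains to check the properties of the limit. The counts in two cones agree unless $h\wbar$ meets their symmetric difference, so Lemma \ref{mean} gives
\begin{equation}
|E_{s'}(r,\sigma')-E_s(r,\sigma)|\leq\kappa\vol\big(\cZ_0(s',\sigma')\,\triangle\,\cZ_0(s,\sigma)\big).
\end{equation}
The radius $R$ is continuous on $(0,\infty]\times(0,\infty)$, and each set $\{|x|<R_0,\ y\geq1\}$ has finite volume. By dominated convergence, the right-hand side tends to zero as $(s',\sigma')\to(s,\sigma)$, also when $s=\infty$. Finally, \eqref{means} gives $\sum_{r\geq1}E_s(r,\sigma)=1-E_s(0,\sigma)\leq\sigma$, which yields the limits as $\sigma\to0$.
\end{proof}

\begin{remark}
The asymptotic formula for $\#\cP_{t,s}$ in the introduction of \cite{MV} (version of July 2015) omits the factor $2^{1-n}$ of Corollary \ref{count}. This does not affect the theorem. The factor is cancelled by the $2$ in \eqref{asymp}, and our $\vartheta$ and $\cZ_0(s,\sigma)$ are exactly those of \cite{MV}.
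\end{remark}

\end{document}
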